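\documentclass[a4paper]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\PR}{\overline{\mathrm{Pr}}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Neck}{Neck}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\title{Admissible highest weights and necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

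\begin{document}

\maketitle

\begin{abstract}
Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka decomposed the set of admissible
highest weights of $\mathfrak{sl}_{n+1}$ belonging to a given nilpotent orbit
into explicit disjoint pieces. We give a short proof of their theorem for all
ranks, admissible levels and orbits, starting from the definition of an
admissible weight. The pieces are the fibres of one map, which assigns to a
weight a cyclically ordered partition of the set $\{1,2,\dots,n+1\}$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\g=\mathfrak{sl}_{n+1}$ and let $k$ be an admissible level, so that
$k+n+1=p/q$ with coprime integers $p\geq n+1$ and $q\geq 1$. By a theorem of
Arakawa \cite{A}, the simple highest weight modules over the simple affine vertex
algebra of level $k$ are labelled by a finite set $\PR_k$ of weights of $\g$,
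which goes back to Kac and Wakimoto \cite{KW}. The annihilator of the simple
$\g$-module with highest weight $\mu\in\PR_k$ determines a nilpotent orbit, and
so $\PR_k$ splits into subsets $\PR_k^{\Orb}$. Up to the dot action of the Weyl
group, these were described in \cite{FKW} for the principal orbit and in
\cite{AFR} for the minimal orbit, see also \cite[Section 6.3]{FK}. The complete
answer is the formula
\begin{align*}
  \PR_k^{\Orb_\lambda}
  = \bigsqcup_{[\p]_+\in[\p_{\lambda^t}]/\sim_+}\
    \bigsqcup_{[w]\in W_+^{\p}\backslash W^{\p}} w^{-1}\cdot\Lambda_k(\p)
\end{align*}
of Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka \cite[Theorem 2.8]{FHK}, who
apply it to Gelfand--Tsetlin realizations of admissible modules. The notation is
recalled in Section \ref{sec:prelim}.

The proof in \cite{FHK} starts from the Kac--Wakimoto classification, which
covers $\PR_k$ by sets indexed by elements of the extended affine Weyl group, and
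from the criterion for two of these sets to meet. It passes to classes under the
dot action by \cite[Proposition 2.8]{AFR}, returns to weights by means of maximal
ideals of $U(\g)$, and finds the repetitions at both stages through a series of
lemmas on the group $W_+$.
\medskip

Our aim is to replace this argument by the computation of one invariant. Write
$\mu+\rho=\xi-\frac{p}{q}\eta$ with $\xi,\eta\in\Z^{n+1}$, and place each index
$i$ at the point $\eta_i$ of the circle $\Z/q\Z$. This gives a cyclically ordered
set partition, the \emph{necklace} of $\mu$. By inspecting two affine roots for
each pair of indices, we show that $w^{-1}\cdot\Lambda_k(\p)$ is the set of all
admissible weights with one prescribed necklace (Proposition \ref{prop:fibre}).
Fibres of a map are disjoint and cover its domain, so there are no overlaps to
analyse. The double union above simply lists the necklaces with block sizes
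$\lambda^t$ (Lemma \ref{lem:index}). The formula follows in Theorem
\ref{thm:main}, with no use of the Kac--Wakimoto classification, of the overlap
criterion, of \cite[Proposition 2.8]{AFR} or of maximal ideals.

To identify the orbit we reduce to a generalized Verma module, as in
\cite{AFR} and \cite{FHK}. The reduction is classical, and we prove it in full.
Apart from textbook facts on highest weight modules, the only result we quote is
the associated variety of the annihilator of a generalized Verma module (Theorem
\ref{thm:richardson}). It does not involve admissibility, and it is quoted in
\cite{FHK} as well.

Some of the ingredients are old. Splitting an admissible weight into an integral
and a fractional part, and sorting the latter by a shortest Weyl group element,
comes from \cite{KW}, see \cite[Section 2.8]{MW} and \cite[Section 1.3]{SXY}.
Fractional parts are considered modulo $q$ in \cite{MSW}. Cyclically ordered set
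partitions, with an additional labelling, index the faces of the Steinberg torus
in \cite{AP}. What we add is the use of the necklace as an invariant whose fibres
are exactly the pieces in the formula.
\medskip

Throughout, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and the ground field is $\C$.

\section{Admissible weights and nilpotent orbits}
\label{sec:prelim}

\subsection{Parabolic subalgebras}

Put $N=n+1\geq 2$ and let $\h$ be the diagonal Cartan subalgebra of
$\g=\mathfrak{sl}_N$. We identify $\h^*$ with $\C^N/\C(1,\dots,1)$ and use the
same letter for a vector and its class. The root system $\Delta$ consists of the
vectors $\veps_i-\veps_j$ with $i\neq j$, the positive roots being those with
$i<j$, and $(x,\veps_i-\veps_j)=x_i-x_j$. The set $\Pi$ of simple roots consists
of $\alpha_i=\veps_i-\veps_{i+1}$ for $1\leq i\leq n$. The highest root is
$\theta=\veps_1-\veps_N$ and the Weyl vector is $\rho=(n,\dots,1,0)$. The weight
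lattice $P$, which is also the coweight lattice, is the image of $\Z^N$, and
$P_+$ is its dominant cone. The Weyl group $W=S_N$ acts by $(wx)_{w(i)}=x_i$, and
$w\cdot\mu=w(\mu+\rho)-\rho$.

A standard parabolic subalgebra $\p$ is given by a division of $\{1,\dots,N\}$
into consecutive intervals $I_1,\dots,I_r$. Let $\Delta_\p$ be the set of roots
$\veps_i-\veps_j$ with $i,j$ in the same interval, and let
$\Sigma_\p=\Delta_\p\cap\Pi$. The minimal length coset representatives attached
to $\p$ form the set
\begin{align*}
  W^\p=\{w\in W;\ w^{-1}\text{ is increasing on each } I_s\}.
\end{align*}
For a partition $\lambda$ of $N$ with transpose $\lambda^t$, the class
$[\p_{\lambda^t}]$ consists of those $\p$ for which $|I_1|,\dots,|I_r|$ are the
parts of $\lambda^t$ in some order. Thus two subalgebras are in the same class
exactly when their root systems $\Delta_\p$ are $W$-conjugate.

Let $W_+\subset W$ be the group generated by the cycle
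$c\colon i\mapsto i+1 \pmod N$. It is the stabilizer of $\Pi\cup\{-\theta\}$. We
write $\p\sim_+\p'$ if $g(\Sigma_\p)=\Sigma_{\p'}$ for some $g\in W_+$, denote
the class of $\p$ by $[\p]_+$, and put
$W_+^\p=\{g\in W_+;\ g(\Sigma_\p)=\Sigma_\p\}$.

\subsection{Admissible weights}

Fix coprime $p,q\in\N$ with $p\geq N$ and let $k=p/q-N$. The real affine roots
are $\alpha+m\delta$ with $\alpha\in\Delta$ and $m\in\Z$. Such a root is positive
if $m>0$, or if $m=0$ and $\alpha$ is positive. The extended affine Weyl group
$\widetilde{W}=W\ltimes P$ acts on them, with $W$ fixing $\delta$ and
$t_{-\eta}(\alpha+m\delta)=\alpha+(m+(\eta,\alpha))\delta$ for $\eta\in P$. For
$\mu\in\h^*$ we abbreviate
\begin{align*}
  \varphi_\mu(\alpha+m\delta)
  =\langle\mu+k\Lambda_0+\widehat{\rho},(\alpha+m\delta)^\vee\rangle
  =(\mu+\rho,\alpha)+\frac{p}{q}\,m,
\end{align*}
and we let $\widehat{\Delta}_\mu$ be the set of real roots on which $\varphi_\mu$
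is an integer. By definition, $\PR_k$ consists of the weights $\mu\in\h^*$ such
that
\begin{enumerate}[topsep=3pt,itemsep=0pt,leftmargin=3em]
  \item[(A1)] $\widehat{\Delta}_\mu=y(\widehat{\Delta}_0)$ for some
        $y\in\widetilde{W}$;
  \item[(A2)] $\varphi_\mu(\beta)>0$ for every positive root
        $\beta\in\widehat{\Delta}_\mu$.
\end{enumerate}
Condition (A2) says that $\mu+k\Lambda_0$ is regular dominant. The usual further
requirement, that $\widehat{\Delta}_\mu$ span all real roots over $\Q$, follows
from (A1). As in \cite{FHK}, we put
\begin{align*}
  \PR_{k,\Z}&=\{\sigma\in P_+;\ (\sigma,\theta)\leq p-N\},\\
  \Lambda_k(\p)&=\Big\{\sigma-\frac{p}{q}\,\eta;\ \sigma\in\PR_{k,\Z},\
     \eta\in P_+,\ (\eta,\theta)\leq q-1,\ \Pi^\eta=\Sigma_\p\Big\},
\end{align*}
where $\Pi^\eta=\{\alpha\in\Pi;\ (\eta,\alpha)=0\}$. The equality
$\PR_{k,\Z}=\PR_k\cap P$, which explains the notation, is the case $\p=\g$ of
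Proposition \ref{prop:fibre}.

\subsection{Primitive ideals and Richardson orbits}

Let $J_\mu\subset U(\g)$ be the annihilator of the simple module $L(\mu)$ with
highest weight $\mu$. The associated variety $\mathcal{V}(J)$ of an ideal $J$ is
the zero set of $\gr J$ in $\g^*\simeq\g$. If $\Orb_\lambda$ is the nilpotent
orbit of Jordan type $\lambda$, we put
\begin{align*}
  \PR_k^{\Orb_\lambda}
  =\{\mu\in\PR_k;\ \mathcal{V}(J_\mu)=\overline{\Orb_\lambda}\}.
\end{align*}
We call $\nu\in\h^*$ \emph{$\p$-dominant} if $(\nu,\alpha)\in\N_0$ for all
$\alpha\in\Sigma_\p$. In this case $M_\p(\nu)$ denotes the $\g$-module induced
from the simple finite-dimensional $\p$-module with highest weight $\nu$.

\begin{theorem}[{\cite[Corollary 4.7]{BB}, \cite[Theorems 7.1.3 and 7.2.3]{CM}}]
\label{thm:richardson}
If $\nu$ is $\p$-dominant, then $\mathcal{V}(\Ann M_\p(\nu))$ is the closure of
the Richardson orbit of $\p$. For $\p\in[\p_{\lambda^t}]$ this orbit is
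$\Orb_\lambda$.
\end{theorem}

The next two statements are known. The lemma and its polynomial interpolation
argument go back to the work of Duflo \cite{D} and Joseph \cite{Jo}, see
\cite[Kapitel 5]{J2}. The simplicity of $M_\p(\nu)$ used in the proposition is an
easy case of Jantzen's criterion \cite{J1}.

\begin{lemma}\label{lem:reflection}
If $\alpha\in\Pi$ and $a=(\mu+\rho,\alpha)\notin\Z$, then
$J_\mu=J_{s_\alpha\cdot\mu}$.
\end{lemma}

\begin{proof}
Let $e,f$ be the Chevalley generators for $\alpha$, let $\m$ be the sum of the
positive root spaces other than $\g_\alpha$, and let $v\in L(\mu)$ be a highest
weight vector. The vectors $f^mv$, $m\in\N_0$, are killed by $\m$ for weight
reasons, and they are nonzero since $ef^mv=m(a-m)f^{m-1}v$.

Let $z\in J_\mu$ have weight zero. By the PBW theorem,
$z\equiv\sum_j h_jf^je^j$ modulo $U(\g)\m$, with $h_j\in U(\h)=\C[\h^*]$. Hence
$z$ acts on $f^mv$ by the scalar
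\begin{align*}
  F(m)=\sum_j h_j(\mu-m\alpha)\prod_{i=0}^{j-1}(m-i)(a-m+i).
\end{align*}
The polynomial $F$ vanishes on $\N_0$, so $0=F(a)=h_0(s_\alpha\cdot\mu)$. This
means that $z$ kills a highest weight vector $v'$ of $L(s_\alpha\cdot\mu)$. As
$J_\mu$ is the sum of its weight spaces, the submodule $J_\mu v'$ does not
contain $v'$ and is therefore zero. Thus $J_\mu\subset J_{s_\alpha\cdot\mu}$, and
the opposite inclusion follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:annihilator}
Let $\nu$ be $\p$-dominant with $(\nu,\alpha)\notin\Z$ for all
$\alpha\in\Delta\setminus\Delta_\p$. Then $J_{w^{-1}\cdot\nu}=\Ann M_\p(\nu)$ for
every $w\in W^\p$.
\end{proposition}

\begin{proof}
Let $x\in\C^N$ represent $\nu+\rho$. Then $x_i-x_j\in\Z$ exactly when $i,j$ lie
in the same interval of $\p$. A nonzero submodule of $M_\p(\nu)$ contains a
highest weight vector, whose weight is $y\cdot\nu$ for some $y\in W$ by
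Harish-Chandra's theorem. The vector $x-yx$ has coordinate sum zero and
represents an element of the root lattice, so its coordinates are integers. Hence
$y$ preserves every interval and $y\cdot\nu\in\nu+\Z\Sigma_\p$. Vectors of such
weights lie in the inducing $\p$-module, which is simple and generates
$M_\p(\nu)$. Therefore $M_\p(\nu)=L(\nu)$.

We have $w^{-1}x=(x_{w(1)},\dots,x_{w(N)})$. Sort the sequence $w(1),\dots,w(N)$
by exchanging adjacent entries which are out of order. Since $w\in W^\p$, two
entries from the same interval are in order from the start and are never
exchanged. So Lemma \ref{lem:reflection} applies at every step and gives
$J_{w^{-1}\cdot\nu}=J_\nu$.
\end{proof}

\section{Admissible highest weights for $\mathfrak{sl}_{n+1}$}

\subsection{Necklaces}

An \emph{ordered set partition} is a sequence $B=(B_1,\dots,B_r)$ of disjoint
non-empty blocks with union $\{1,\dots,N\}$. Its \emph{rotations} are the
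sequences $(B_{s+1},\dots,B_r,B_1,\dots,B_s)$ for $0\leq s<r$. The class $[B]$ of
$B$ under rotation is a \emph{necklace}, and the partition of $N$ formed by the
block sizes is its \emph{shape}. For $w\in W^\p$ we put
\begin{align*}
  B(\p,w)=(w^{-1}(I_1),\dots,w^{-1}(I_r)).
\end{align*}
Every ordered set partition arises from exactly one such pair $(\p,w)$. Indeed,
the block sizes give $\p$, and $w(i)$ is the position of $i$ when the blocks are
written one after another, each in increasing order.

\begin{lemma}\label{lem:index}
The group $W_+^\p$ acts on $W^\p$ by left multiplication. If $\p$ runs through
representatives of $[\p_{\lambda^t}]/{\sim_+}$ and $w$ through representatives of
$W_+^\p\backslash W^\p$, then $[B(\p,w)]$ runs exactly once through the necklaces
of shape $\lambda^t$.
\end{lemma}

\begin{proof}
Put $\alpha_0=-\theta$, so that $c(\alpha_i)=\alpha_{i+1}$ with indices modulo
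$N$. For $0\leq d<N$ we have $c^{-d}(\Sigma_\p)\subset\Pi$ if and only if
$\alpha_d\notin\Sigma_\p$, that is, if and only if $d=|I_1|+\dots+|I_s|$ for some
$0\leq s<r$. Moving the first $s$ blocks of $B(\p,w)$ to the end lowers all
positions by this $d$ modulo $N$, so it replaces $w$ by $c^{-d}w$ and $\Sigma_\p$
by $c^{-d}(\Sigma_\p)$. Hence the rotations of $B(\p,w)$ correspond exactly to
the pairs $(\p',gw)$ with $g\in W_+$ and $g(\Sigma_\p)=\Sigma_{\p'}$. In
particular, $gw\in W^{\p'}$ for every such pair. Thus the subalgebras which occur
for a given necklace form one class $[\p]_+$, and the elements which occur
together with a fixed $\p$ form one orbit of $W_+^\p$.
\end{proof}

\subsection{Description of admissible highest weights}

A \emph{presentation} of $\mu\in\h^*$ is a pair $\xi,\eta\in\Z^N$ such that
$\mu+\rho=\xi-\frac{p}{q}\eta$ in $\h^*$.

\begin{lemma}\label{lem:presentation}
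A weight $\mu$ satisfies (A1) if and only if it has a presentation. For any
presentation $(\xi,\eta)$ of $\mu$ we have
\begin{align}\label{eq:integral}
  \widehat{\Delta}_\mu
  =\{\alpha+m\delta;\ \alpha\in\Delta,\ m\in(\eta,\alpha)+q\Z\}.
\end{align}
\end{lemma}

\begin{proof}
The set $\widehat{\Delta}_0=\Delta+q\Z\delta$ is $W$-stable, so (A1) says that
\eqref{eq:integral} holds for some $\eta\in P$. Given $\eta\in P$, put
$\xi=\mu+\rho+\frac{p}{q}\eta$. Then
\begin{align}\label{eq:value}
  \varphi_\mu(\alpha+m\delta)=(\xi,\alpha)+\frac{p}{q}\big(m-(\eta,\alpha)\big).
\end{align}
If \eqref{eq:integral} holds, the choice $m=(\eta,\alpha)$ shows that $\xi\in P$.
Conversely, $\xi\in P$ implies \eqref{eq:integral} because $p$ and $q$ are
coprime.
\end{proof}

\begin{definition}
Let $(\xi,\eta)$ be a presentation of $\mu$. Place each index $i$ at the point
$\eta_i$ of the circle $\Z/q\Z$. Go once around the circle in the decreasing
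direction and record the set of indices at each occupied point. The resulting
necklace is denoted by $\Neck(\mu)$.
\end{definition}

By \eqref{eq:integral}, the weight $\mu$ determines all differences
$\eta_i-\eta_j$ modulo $q$. Another presentation thus only turns the circle, and
$\Neck(\mu)$ is well defined. The next statement is the key step.

\begin{proposition}\label{prop:fibre}
For every standard parabolic subalgebra $\p$ and every $w\in W^\p$ we have
\begin{align*}
  w^{-1}\cdot\Lambda_k(\p)=\{\mu\in\PR_k;\ \Neck(\mu)=[B(\p,w)]\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $B=B(\p,w)$. A presentation of $\mu$ gives
$w\cdot\mu=(w\xi-\rho)-\frac{p}{q}w\eta$, and $(\rho,\theta)=N-1$. Writing the
definition of $\Lambda_k(\p)$ in coordinates, we see that
$w\cdot\mu\in\Lambda_k(\p)$ if and only if $\mu$ has a presentation such that
\begin{enumerate}[topsep=3pt,itemsep=0pt]
  \item[i)] $\eta$ has a constant value $b_s$ on each block $B_s$, and
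        $b_1>\dots>b_r>b_1-q$;
  \item[ii)] $0<\xi_i-\xi_j<p$ whenever $w(i)<w(j)$.
\end{enumerate}

If $\mu$ has a presentation satisfying (i), then (A1) holds and $\Neck(\mu)=[B]$.
Conversely, assume these two properties, take any presentation, and let $b_1$ be
the value of $\eta$ at some element of $B_1$. Adding an integer multiple of the
vector $(p,q)$ to $(\xi_i,\eta_i)$ does not change $\mu$. So we can arrange that
$b_1\geq\eta_i>b_1-q$ for all $i$, and then (i) holds. It remains to show that,
for a presentation satisfying (i), condition (A2) is equivalent to (ii).

Let $w(i)<w(j)$ and put $\beta=\veps_i-\veps_j+(\eta_i-\eta_j)\delta$. By (i) we
have $0\leq\eta_i-\eta_j<q$. If $\eta_i=\eta_j$, then $i$ and $j$ lie in the same
block, and $i<j$ because $w\in W^\p$. Hence both $\beta$ and $q\delta-\beta$ are
positive. By \eqref{eq:integral}, the positive roots in $\widehat{\Delta}_\mu$
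with finite part $\pm(\veps_i-\veps_j)$ are therefore
\begin{align*}
  \beta+lq\delta \qquad\text{and}\qquad (q\delta-\beta)+lq\delta
\end{align*}
with $l\in\N_0$. By \eqref{eq:value}, the values of $\varphi_\mu$ on them are
\begin{align*}
  \xi_i-\xi_j+lp \qquad\text{and}\qquad p-(\xi_i-\xi_j)+lp.
\end{align*}
These are all positive if and only if $0<\xi_i-\xi_j<p$.
\end{proof}

We can now prove the theorem of Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka.

\begin{theorem}\label{thm:main}
Let $k$ be an admissible level for $\mathfrak{sl}_{n+1}$ and let $\lambda$ be a
partition of $n+1$. Then, for any choice of representatives,
\begin{align*}
  \PR_k^{\Orb_\lambda}
  = \bigsqcup_{[\p]_+\in[\p_{\lambda^t}]/\sim_+}\
    \bigsqcup_{[w]\in W_+^{\p}\backslash W^{\p}} w^{-1}\cdot\Lambda_k(\p).
\end{align*}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:fibre} and Lemma \ref{lem:index}, the sets on the right
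are the fibres of the map $\Neck$ on $\PR_k$ over the necklaces of shape
$\lambda^t$, each taken once. So they are disjoint, and they cover $\PR_k$ as
$\lambda$ varies. Since distinct orbits have distinct closures, it suffices to
show that the right-hand side is contained in the left-hand side for every
$\lambda$.

Let $\p\in[\p_{\lambda^t}]$, $w\in W^\p$ and
$\nu=\sigma-\frac{p}{q}\eta\in\Lambda_k(\p)$. We have $(\eta,\alpha)=0$ for
$\alpha\in\Delta_\p$ and $0<|(\eta,\alpha)|<q$ for all other roots. Hence $\nu$
satisfies the assumptions of Proposition \ref{prop:annihilator}, and Theorem
\ref{thm:richardson} gives
$\mathcal{V}(J_{w^{-1}\cdot\nu})=\mathcal{V}(\Ann M_\p(\nu))
=\overline{\Orb_\lambda}$.
\end{proof}

\begin{corollary}
Let $r=\lambda_1$ and let $m_j$ be the number of parts of $\lambda^t$ equal to
$j$. Then
\begin{align*}
  \big|\PR_k^{\Orb_\lambda}\big|
  =\binom{p-1}{n}\binom{q-1}{r-1}\,
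   \frac{(r-1)!\,(n+1)!}{\prod_j (j!)^{m_j}\,m_j!}.
\end{align*}
In particular, $\PR_k^{\Orb_\lambda}$ is non-empty if and only if
$\lambda_1\leq q$.
\end{corollary}

\begin{proof}
The fraction counts the necklaces of shape $\lambda^t$, and the binomial
coefficients count the choices of $\sigma$ and $\eta$ in the definition of
$\Lambda_k(\p)$. Different choices give different weights, since the weight
determines each $(\eta,\alpha_i)\in\{0,\dots,q-1\}$ modulo $q$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\g=\mathfrak{sl}_4$, $k+4=\frac{5}{3}$ and
\begin{align*}
  \mu+\rho=\big({-\tfrac{2}{3}},\tfrac{2}{3},0,-\tfrac{4}{3}\big)
  =(1,4,0,2)-\tfrac{5}{3}\,(1,2,0,2).
\end{align*}
Then $\Neck(\mu)=[(\{2,4\},\{1\},\{3\})]$. Read in the order $2,4,1,3$, the
coordinates of $\xi$ are $4,2,1,0$. They decrease and differ by less than $5$, so
$\mu\in\PR_k$. The necklace has shape $[2,1,1]$, hence $\mu$ belongs to the
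subregular orbit $\Orb_{[3,1]}$.
\end{example}

\begin{example}
Let $\g=\mathfrak{sl}_6$ and $\lambda=[4,2]$. There are $270$ necklaces of shape
$\lambda^t=[2,2,1,1]$. The two blocks of size $2$ are adjacent in $180$ of them
and opposite in the other $90$. These are the two classes $[\p]_+$ computed in
\cite[Section 2.1]{FHK}. For both of them $|W^\p|=180$, while $W_+^\p$ has order
$1$ and $2$, respectively.
\end{example}

\end{document}
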